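\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\begin{document}
\begin{center}
{\Large\bf Einstein metrics with two non-commuting Killing fields\\
and a semi-integrable orthogonal distribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lorentzian Einstein metrics with Killing fields $X,Y$, $[X,Y]=Y$, are known explicitly when the cosmological constant vanishes and the planes orthogonal to the Killing leaves are integrable. Here the cosmological constant is arbitrary, and the planes need only be tangent to a family of hypersurfaces. The local geometry is classified by the position of their twist vector relative to $Y$. For null $Y$ the hypothesis holds automatically and the metrics are governed by a linear equation. For non-null $Y$ a Birkhoff theorem holds: unless the twist is a non-zero vector which is null or orthogonal to $Y$, a third Killing field exists, and the metric is a product or a Kottler, Bianchi III, NUT or Siklos metric. Both exceptional classes are shown to contain metrics with only two Killing fields.
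\end{abstract}

Much of what is known about strong gravitational fields comes from exact solutions with two Killing fields. These are usually sought under the assumption that the planes orthogonal to the orbits are surface forming. For commuting fields the assumption follows from the vacuum equations when there is a regular axis \cite{SKMHH}. For non-commuting fields it is a real restriction, which excludes, for instance, the throat of the extremal Kerr black hole.

Let $g$ be a smooth Lorentzian $4$-metric with $\Ric=\Lambda g$, and let $X,Y$ be Killing fields with $[X,Y]=Y$. Consider the following conditions.

\smallskip
I. $X$ and $Y$ span a bidimensional distribution ${\cal D}$, transversal to its orthogonal distribution ${\cal D}^\perp$.

II. ${\cal D}^\perp$ is integrable.

II$'$. ${\cal D}^\perp$ is {\it semi-integrable}, that is, contained in an integrable distribution of dimension three.

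\smallskip
\noindent Condition II asks for two independent functions with gradients in ${\cal D}$, and II$'$ asks for only one. The name is borrowed from later work of Vilasi and collaborators.

Sparano, Vilasi and Vinogradov \cite{SVV01,SVV02} found all the metrics satisfying I and II with $\Lambda=0$. These either have a third Killing field, or have $Y$ null and are given by a linear equation. Degenerate leaves were studied in \cite{CV06}.

Without II, particular solutions and reductions are known \cite{AL92,Ch98}. Near-horizon geometries \cite{KL13} form a further class, in which a third Killing field exists if the horizon section is compact \cite{Co25,DL23}. We know of no local classification beyond condition II.

This paper classifies the metrics satisfying I and II$'$, for every $\Lambda$. The explicit metrics that appear are known individually. The new result is that they exhaust the possibilities, apart from two classes in which the third Killing field can really be absent. The field equations of those two classes are not integrated here, and metrics violating II$'$ are not treated.

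The following conventions are used.

\noindent {\it Locality}: we work near the points of an open dense set, so each function that occurs may be assumed to vanish either identically or nowhere.

\noindent {\it Tensors}: products of $1$-forms are symmetric, $\nabla A$ is the symmetrized derivative of a $1$-form $A$, and the index $0$ marks the trace-free part of a tensor on a surface.

\noindent {\it Surfaces}: a $2$-metric $\gamma$ has Gauss curvature $K_\gamma$ and area form $\vol=(\epsilon_{ij})$. We put $\delta={\rm sign}\det\gamma$ and $(JA)_i=\epsilon_{ij}A^j$, so that
\[
J^2=-\delta,\qquad |JA|^2=\delta|A|^2,\qquad d(JA)=-(\dv A)\,\vol .
\]

\medskip
{\bf Semiadapted coordinates.} As in \cite{SVV02}, there is a chart $(x^1,x^2,\rho,t)$ with
\[
X=\partial_\rho-t\,\partial_t,\qquad Y=\partial_t .
\]
The $x^i$ are coordinates on the local space ${\cal W}$ of Killing leaves. We may still replace $\rho$ by $\rho+\lambda$, or $t$ by $t+\lambda e^{-\rho}$, where $\lambda$ is any function on ${\cal W}$.

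\paragraph{\it Invariant metrics}
The forms $dx^i$, $d\rho$ and $e^\rho dt$ are invariant. By condition I,
\begin{equation}\label{inv}
g=\gamma+h_{11}\omega_1^2+2h_{12}\omega_1\omega_2+h_{22}\omega_2^2,\qquad
\omega_1=d\rho+A_1,\quad \omega_2=e^\rho dt+A_2,
\end{equation}
where the metric $\gamma$, the functions $h_{ab}$ and the $1$-forms $A_a$ live on ${\cal W}$. The distribution ${\cal D}^\perp$ is the common kernel of $\omega_1$ and $\omega_2$.

\medskip
{\bf Killing leaves and their twist.} Let $e_1,e_2$ be the lifts to ${\cal D}^\perp$ of the coordinate fields of ${\cal W}$. The {\it twist} $T=[e_1,e_2]$ lies in ${\cal D}$ and commutes with $X$ and $Y$. Its direction does not depend on the chart, and II means $T=0$.

If $T$ is a multiple of $Y$, possibly zero, then $dA_1=0$. A shift of $\rho$ gives $A_1=0$, and II$'$ holds with the hypersurfaces $\rho={\rm const}$.

If $T$ is not a multiple of $Y$, then II$'$ says that ${\cal D}^\perp\oplus\langle T\rangle$ is integrable. This distribution is invariant and transversal to $Y$, so it has a first integral $t$ with $Yt=1$. The function $Xt$ is again a first integral, and $[X,Y]t=1$ gives $Xt=-t$ after a shift of $t$. In a chart containing this $t$ we have $A_2=0$, and $T$ is parallel to $\partial_\rho$.

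\paragraph{\it The classification}
Two families of Einstein metrics will be needed. The first is the NUT family \cite{CD68},
\begin{equation}\label{nut}
\begin{gathered}
g=(r^2+n^2)\,g_\Sigma+\frac{dr^2}{f}-\tau f\,(dy+2n{\cal A})^2,\\
f=\frac{K(r^2-n^2)-2mr-\Lambda\left(\frac13r^4+2n^2r^2-n^4\right)}{r^2+n^2}.
\end{gathered}
\end{equation}
Here $g_\Sigma$ is a hyperbolic or Lorentzian $2$-metric of constant curvature $K$, with area form $d{\cal A}$, and $\tau={\rm sign}\det g_\Sigma$. For $n=0$ these are the Kottler metrics. The second family consists of Siklos waves \cite{Si85}, with $\Lambda<0$ and a complex constant $c_0$:
\begin{equation}\label{sik}
g=-\frac{3}{\Lambda x^2}\left(dx^2+dy^2+2\,du\,dv+W du^2\right),\qquad
W=(x\partial_x-1)\,{\rm Re}\,\frac{c_0}{(x+iy)^2}.
\end{equation}

\medskip
\noindent{\bf Theorem.} {\it Let $g$ be a Lorentzian Einstein metric satisfying {\rm I}.

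If $g(Y,Y)=0$, then {\rm II$'$} holds automatically, and $g$ is locally one of the metrics {\rm(\ref{null1}), (\ref{null2})} below, which are determined by a linear equation on the plane.

If $g(Y,Y)\neq0$ and {\rm II$'$} holds, then near each point of an open dense set one of the following cases occurs.
\begin{enumerate}
\item[\rm(a)] $T=0$. Then $g$ is {\rm(\ref{nut})} with $n=0$, $K\ne0$, or a product of two surfaces of curvature $\Lambda\neq0$.
\item[\rm(b)] $T\neq0$ is parallel to $Y$. Then a third Killing field commutes with $X$ and $Y$, and $g$ is the Bianchi {\rm III} metric {\rm(\ref{b3})}, determined by the ordinary differential system {\rm(\ref{ode})}.
\item[\rm(c)] $T$ is non-null and is neither parallel nor orthogonal to $Y$. Then $g$ is {\rm(\ref{nut})} with $n\neq0$, or {\rm(\ref{sik})}. It has at least four Killing fields.
\item[\rm(d)] $T\neq0$ is orthogonal to $Y$. Then $Y$ is hypersurface orthogonal and
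\[
g=\gamma+h_{11}(d\rho+A_1)^2+h_{22}e^{2\rho}dt^2 .
\]
\item[\rm(e)] $T\neq0$ is null. Then $g$ is a near-horizon geometry,
\begin{equation}\label{nhg}
g=\gamma+2\,dt\,(dr+r\,h)+r^2\Phi\,dt^2,
\end{equation}
where $h$ is a $1$-form and $\Phi$ a function on ${\cal W}$.
\end{enumerate}
For every $\Lambda$, each of the classes {\rm(d)} and {\rm(e)} contains analytic metrics with no third Killing field on any open set.}

\medskip
The null case with $\Lambda=0$ and $T=0$, together with case (a) for $\Lambda=0$, is the Lorentzian result of \cite{SVV01}.

The forms in (d) and (e) follow at once from (\ref{inv}) with $A_2=0$. In case (d) we have $h_{12}=0$. In case (e) we have $h_{11}=0$, and we put $r=h_{12}e^\rho$, $h=A_1-d\ln|h_{12}|$ and $\Phi=h_{22}/h_{12}^2$. The rest of the paper proves the other statements.

\medskip
{\bf Einstein metrics when $g(Y,Y)\neq0$.} Cases (a), (b) and (c) can be treated together.

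\paragraph{\it Canonical form}
In these three cases $g$ can be written as
\begin{equation}\label{can}
g=\gamma+\varepsilon b^2\theta^2+S(\eta+A)^2,\qquad
\theta=e^{\kappa z}ds,\quad \eta=dz+\sigma(z)\,ds,
\end{equation}
where $\varepsilon=\pm1$, and $b>0$, $S\neq0$ and $A$ live on ${\cal W}$.

In cases (a) and (b) we have $\kappa=0$ and $\sigma=z$. To see this, take $A_1=0$, remove $h_{12}$ by a change $t\to t+\lambda e^{-\rho}$, and put $s=-\rho$, $z=e^\rho t$.

In case (c) we have $\kappa=1$ and $\sigma=e^z$. Here $A_2=0$ and $h_{11}h_{12}\ne0$. Shifting $\rho$, and reversing $Y$ if necessary, we arrange $h_{12}=h_{11}$, and then put $s=t$, $z=\rho$.

In all three cases $d\sigma/dz=e^{\kappa z}$. Define
\begin{gather*}
N=|S|^{1/2},\qquad V=Nb,\qquad \mu=\ln(N/b),\qquad dA=F\,\vol,\\
c=VSF,\qquad P=\varepsilon S/b^2,\qquad Q=\kappa+P .
\end{gather*}
Then $T=0$ exactly when $c=0$, and $g(Y,Y)\neq0$ means $Q\neq0$. Since $g$ is Lorentzian,
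\begin{equation}\label{sign}
P=-\delta e^{2\mu}.
\end{equation}

\paragraph{\it Reduced equations}
The hypersurfaces $s={\rm const}$ carry the metric $q=\gamma+S(dz+A)^2$, with Killing field $\xi=\partial_z$. The lapse is $L=be^{\kappa z}$ and the shift is $\sigma\xi$. The second fundamental form, for the unit normal $\nu$, is therefore
\[
\chi=-b^{-1}dz\,\xi^\flat,\qquad {\rm tr}\,\chi=-b^{-1}.
\]
By the Gauss--Codazzi formulas, the mixed and tangential Einstein equations are
\begin{equation}\label{gc}
\dv_q\chi=d\,{\rm tr}\,\chi,\qquad \Ric(q)-L^{-1}\nabla_q^2L-\varepsilon\Theta=\Lambda q,
\end{equation}
where $\Theta={\cal L}_\nu\chi+({\rm tr}\,\chi)\chi-2\chi\circ\chi$. Since $\chi$ is invariant under $\xi$ and $\partial_s$, we have ${\cal L}_\nu\chi=-2b^{-1}dz\,\chi(\xi,\cdot)$. Hence
\begin{gather*}
\Theta=b^{-2}\left(dz\,\xi^\flat+\tfrac12S\,dz^2-\tfrac12|dz|_q^2\,(\xi^\flat)^2\right),\\
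\dv_q\chi=-\tfrac12\dv_q(b^{-1}dz)\,\xi^\flat-b^{-1}\nabla_{\nabla z}\,\xi^\flat .
\end{gather*}

We evaluate these tensors on $\xi$ and $e_i=\partial_i-A_i\xi$. Put $\upsilon=d\ln b-\kappa A$, so that $d\ln L=\kappa(dz+A)+\upsilon$, and note that
\[
\nabla_{e_i}\xi=(\partial_i\ln N)\,\xi+\tfrac12SF\,\epsilon_i{}^je_j,\qquad
\nabla_\xi\xi=-S\,\nabla\ln N,\qquad |dz|^2_q=S^{-1}+|A|^2 .
\]
The first column below is the usual Kaluza--Klein formula, and the other two follow from the expressions just given.
{\small
\[
\begin{array}{c|ccc}
 & \Ric(q) & L^{-1}\nabla^2_qL & \varepsilon\Theta\\ \hline
(\xi,\xi)/S & -\frac{\Delta N}{N}+\frac12\delta SF^2 & \frac{\kappa}{S}+\upsilon\cdot d\ln N & \frac PS-\frac12P|A|^2\\[3pt]
(\xi,e_i) & \frac1{2N}J\,d(NSF) & \kappa(\upsilon-d\ln N)-\frac12SF\,J\upsilon & -PA\\[3pt]
(e_i,e_j) & \left(K_\gamma-\frac12\delta SF^2\right)\gamma-\frac{\nabla^2N}{N} & \nabla\upsilon+\upsilon^2 & \frac12PA^2
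\end{array}
\]}

The $\xi$-component of the first equation in (\ref{gc}) is $\dv(N^3b^{-1}A)=0$. Its $e_i$-components are
\begin{equation}\label{e1}
2V\,d\mu=c\,JA .
\end{equation}
The second row of the table gives $(2V)^{-1}J\,dc+\kappa\left(d\mu-\frac12SF\,JA\right)+QA=0$. The bracket vanishes by (\ref{e1}), so
\begin{equation}\label{e2}
J\,dc=-2VQ\,A .
\end{equation}
The first row and the trace-free part of the third row give
\begin{gather}
V^{-1}\dv(V d\ln N)-\kappa A\cdot d\ln N-\tfrac12\delta SF^2+\frac QS-\tfrac12P|A|^2+\Lambda=0,\label{e3}\\
\left[\frac{\nabla^2N}{N}+\frac{\nabla^2b}{b}-\frac{\kappa}{b^2}\nabla(b^2A)+\left(\kappa+\tfrac12P\right)A^2\right]_0=0.\label{e4}
\end{gather}

\paragraph{\it The integrable case}
If $c=0$, then (\ref{e2}) gives $A=0$ and (\ref{e1}) makes $N/b$ constant. Thus $g=\gamma+b^2g_\Sigma$, where $g_\Sigma$ has constant curvature $K=-\varepsilon$. The Einstein equations of this warped product include
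\[
(\nabla^2b)_0=0,\qquad b\Delta b+|db|^2=K-\Lambda b^2 .
\]
Constant $b$ gives the product metric. Otherwise $db$ is non-null, because a null gradient would give $\Delta b=0$ and hence constant $b$. Taking $r=b$ as a coordinate yields (\ref{nut}) with $n=0$. This is Birkhoff's theorem \cite{Ba73}, and it proves (a).

\paragraph{\it The third Killing field}
Now let $c\neq0$, so that $A\neq0$ on a dense set. We show in four steps that all the data are invariant under a Killing field of $\gamma$.

{\it Step 1: $b$, $N$ and $c$ depend only on $\mu$.} Equations (\ref{e1}) and (\ref{e2}) give $d\mu\neq0$ and
\[
A=\alpha\,Jd\mu,\qquad \alpha=-2\delta V/c,\qquad d(c^2)=8\delta V^2Q\,d\mu .
\]
Hence $c$ is a function of $\mu$. By (\ref{sign}) so is $Q$, and therefore so are $V$, $b$, $N$ and $\alpha$. The gradient of $\mu$ is non-null, since otherwise $Jd\mu=\pm d\mu$ and $A$ would be closed.

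Let a prime denote $d/d\mu$, and put
\[
p=V'/V,\qquad Z=\frac{\delta c^2}{4V^2}=\frac{\delta}{\alpha^2},\qquad \varphi=|d\mu|^2 .
\]
Then
\begin{equation}\label{der}
Z'=2Q-2pZ,\qquad Q'=2P,\qquad S'=(1+p)S,\qquad ZP<0,
\end{equation}
where the inequality follows from (\ref{sign}). It remains to prove that $\varphi$ also depends only on $\mu$.

{\it Step 2: two scalar equations.} The identity $F=-\dv(\alpha\,d\mu)$, with $c'/c=Q/Z$, becomes
\begin{equation}\label{lap}
\Delta\mu=\left(\frac QZ-p\right)\varphi+\frac{2Z}{S}.
\end{equation}
In (\ref{e3}) we have $2\ln N=\ln V+\mu$, $A\cdot d\mu=0$, $|A|^2=\varphi/Z$ and $\frac12\delta SF^2=2Z/S$. Using (\ref{lap}), that equation becomes
\begin{equation}\label{sc}
(Zp'+pQ+\kappa)\,\frac{\varphi}{Z}+\frac2S\left[(p-1)Z+Q+\Lambda S\right]=0 .
\end{equation}

{\it Step 3: $p^2Z+\kappa$ does not vanish on an interval.} Suppose that it does. Then
\[
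Zp'+pQ+\kappa=0 .
\]
For $\kappa=0$ this holds because $p=0$, and for $\kappa=1$ it follows by differentiating $p^2Z=-1$. Equation (\ref{sc}) now gives $\Lambda S=(1-p)Z-Q$. Differentiating by means of (\ref{der}),
\[
(1+p)\Lambda S=(1-p)(2Q-2pZ)+pQ+\kappa-2P .
\]
Eliminating $\Lambda S$ leaves $(1+2p-3p^2)Z=4\kappa+P$. Since $\kappa=-p^2Z$, this says
\[
P=(1+p)^2Z,
\]
which contradicts $ZP<0$. The Lorentzian signature is essential at this point.

{\it Step 4: $\varphi$ depends only on $\mu$.} Let $J$ act on trace-free symmetric tensors through one index. Then $J^2=-\delta$ on these tensors as well, and
\[
J(d\mu^2)_0=d\mu\,Jd\mu,\qquad (A^2)_0=-Z^{-1}(d\mu^2)_0 .
\]
The second derivatives of $\mu$ enter (\ref{e4}) as $(p-\kappa\alpha J)(\nabla^2\mu)_0$. All the other terms are multiples of $(d\mu^2)_0$ and $d\mu\,Jd\mu$ by functions of $\mu$. By Step 3 the operator
\[
(p+\kappa\alpha J)(p-\kappa\alpha J)=p^2+\kappa/Z
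\]
is invertible on a dense set. There we obtain
\[
(\nabla^2\mu)_0=f_1(\mu)\,(d\mu^2)_0+f_2(\mu)\,d\mu\,Jd\mu .
\]
Write (\ref{lap}) as $\Delta\mu=l_1\varphi+l_0$, where $l_0=2Z/S\neq0$. From $d\varphi=2\nabla^2\mu(\nabla\mu,\cdot)$ we get
\begin{equation}\label{dphi}
d\ln|\varphi|=\left(f_1+l_1+\frac{l_0}{\varphi}\right)d\mu+f_2\,Jd\mu .
\end{equation}
Apply $d$, using $d\mu\wedge Jd\mu=-\varphi\,\vol$, $d(Jd\mu)=-\Delta\mu\,\vol$ and (\ref{dphi}) itself. The result is
\[
(f_2'+l_1f_2)\,\varphi=-2l_0f_2 .
\]
Near a point with $f_2\neq0$ this expresses $\varphi$ as a function of $\mu$. That contradicts (\ref{dphi}), because $d\mu$ and $Jd\mu$ are independent. Hence $f_2=0$, and (\ref{dphi}) shows that $\varphi$ is a function of $\mu$.

Finally, choose $y$ with $dy$ orthogonal to $d\mu$, so that $\gamma=d\mu^2/\varphi+G\,dy^2$ and
\begin{equation}\label{G}
2\Delta\mu=\varphi'+\varphi\,\partial_\mu\ln|G| .
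\end{equation}
By (\ref{lap}), $\partial_\mu\ln|G|$ depends only on $\mu$. After a reparametrization of $y$,
\begin{equation}\label{coh}
\gamma=\frac{d\mu^2}{\varphi(\mu)}+G(\mu)\,dy^2,\qquad A=a(\mu)\,dy,\qquad a^2=\alpha^2|\varphi G| .
\end{equation}
Thus $\partial_y$ is a Killing field of $g$ commuting with $X$ and $Y$.

\paragraph{\it Normal form when $T$ is parallel to $Y$}
For $\kappa=0$ we have obtained
\begin{equation}\label{b3}
g=\frac{d\mu^2}{\varphi}+G\,dy^2+\varepsilon b^2d\rho^2+S\,(e^\rho dt+a\,dy)^2,
\end{equation}
with $b^2=Ve^{-\mu}$, $P=-\delta e^{2\mu}$ and $S=\varepsilon b^2P$. Equation (\ref{e4}) gives $2pf_1=P/Z-2p'-p^2-1$. Therefore (\ref{der}), (\ref{sc}) and (\ref{dphi}) form the closed system
\begin{equation}\label{ode}
\begin{gathered}
V'=pV,\qquad Z'=2P-2pZ,\qquad
p'=-\frac{pP}{Z}-\frac{2\left[(p-1)Z+P+\Lambda S\right]}{S\varphi},\\
\varphi'=\frac{2Z}{S}+\left(\frac PZ-p+\frac{P/Z-2p'-p^2-1}{2p}\right)\varphi .
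\end{gathered}
\end{equation}
The functions $G$ and $a$ follow from (\ref{lap}), (\ref{G}) and (\ref{coh}) by a quadrature. This proves (b).

Conversely, take a solution of (\ref{ode}) with $V>0$, $p\varphi\neq0$ and $ZP<0$. Reading the steps backwards gives (\ref{e1})--(\ref{e4}), and $\dv(N^3b^{-1}A)=0$ is evident from (\ref{coh}). So
\[
\Ric-\Lambda g=\varepsilon E_1(\nu^\flat)^2+E_2\gamma
\]
for some functions $E_1,E_2$ of $\mu$. The $\nu$-component of the contracted Bianchi identity is $E_1/b=0$. Its $e_i$-components then give $E_2\,d\ln V=0$. Hence $g$ is Einstein.

One of the four constants in (\ref{ode}) is absorbed by rescaling $t$, so at most three are essential. For $\Lambda=0$ and spacelike three-dimensional orbits, the Bianchi III equations have been integrated by means of the sixth Painlev\'e transcendent \cite{CT07}.

\paragraph{\it Normal form when $T$ is in general position}
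For $\kappa=1$ there are two first integrals. The $\mu y$-component of (\ref{e4}) reads $a'/a-G'/G+2b'/b=0$, so
\[
b^2a/G=k
\]
is a non-zero constant. Equation (\ref{e1}) reads $Saa'=2G$. It gives $(b^2/S)'=-2b^2/S=-ka'$, and hence
\[
b^2\left(\frac1S+\frac{a^2}{G}\right)=\frac{b^2}{S}+ka=C
\]
is constant too. If $e_\theta,e_\eta$ are the fields dual to $\theta,\eta$, the inverse metric is
\begin{equation}\label{ginv}
g^{-1}=\varphi\,\partial_\mu^2+b^{-2}\left(\varepsilon e_\theta^2+Ce_\eta^2-2k\,e_\eta\partial_y\right)+G^{-1}\partial_y^2 .
\end{equation}

Suppose first that $C\neq0$. Completing the square and inverting, we find
\[
g=\frac{d\mu^2}{\varphi}+b^2g_\Sigma+R(\mu)\left(dy+\frac kC\,\eta\right)^2,\qquad
g_\Sigma=\varepsilon\theta^2+\frac{\eta^2}{C},
\]
for some $R\ne0$. Since $d\theta=d\eta=\eta\wedge\theta$, the metric $g_\Sigma$ has constant curvature $K=-(\varepsilon+C)$, which is negative if $g_\Sigma$ is Riemannian. Moreover $d\eta$ is a non-zero constant multiple of its area form. Put $f=-\tau R$ and $dr=|R/\varphi|^{1/2}d\mu$. Then
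\[
g=b^2g_\Sigma+\frac{dr^2}{f}-\tau f(dy+2n{\cal A})^2,\qquad n\neq0 .
\]
The equation $R^r{}_r=R^y{}_y$ is $b^3b_{rr}=n^2$. After a shift of $r$ and a constant rescaling of $g_\Sigma$, its solution is $b^2=r^2+n^2$. The $\Sigma$-components of the Einstein equations then read
\[
(rf)_r-\frac{2n^2f}{r^2+n^2}=K-\Lambda(r^2+n^2),
\]
and their solution is the function $f$ in (\ref{nut}). The three Killing fields of $g_\Sigma$ change ${\cal A}$ by exact forms, so they lift to $g$. With $\partial_y$ this gives four Killing fields.

If $C=0$, then $\partial_y$ is null. We return to this case after the null equations have been written down.

\medskip
{\bf Einstein metrics when $g(Y,Y)=0$.} Einstein metrics with a null Killing field are a classical subject \cite{SKMHH}, and we use the standard method. Such a field is geodesic and has neither expansion nor shear. Since $\Ric(Y,Y)=0$, the Raychaudhuri equation shows that it is twist-free. So $Y^\perp={\cal D}^\perp\oplus\langle Y\rangle$ is integrable, II$'$ holds, and $T$ is a multiple of $Y$.

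In (\ref{inv}) we thus have $A_1=0$ and $h_{22}=0$, and $\gamma$ is Riemannian. Reversing $Y$ if necessary, and putting $u=e^\rho$, $v=t$, we obtain a metric of the form
\begin{equation}\label{br}
g=\gamma+H^2\left[2\,du\,(dv+B)+W du^2\right].
\end{equation}
Here $\gamma$ and $H>0$ are independent of $u$ and $v$, while $B=A_2/u$ and $W=w/u^2$, with $w$ a function on ${\cal W}$.

For any $1$-form $B$ and function $W$ on the surface, depending on the parameter $u$, the metric $H^{-2}g$ has the parallel null field $\partial_v$. Its Ricci tensor consists of that of the surface and the components
\[
R_{ui}=\tfrac12\nabla^j(dB)_{ij},\qquad
R_{uu}=-\tfrac12\Delta W+\dv\partial_uB+\tfrac14(dB)_{ij}(dB)^{ij},
\]
computed with $H^{-2}\gamma$; here $d$ acts along the surface. Now rescale by $H^2$ and write $dB=F_B\,\vol$ with respect to $\gamma$. The Einstein equations of (\ref{br}) become
\begin{gather}
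2\nabla^2H=(K_\gamma-\Lambda)H\gamma,\qquad H\Delta H+|dH|^2=-\Lambda H^2,\label{n1}\\
d(H^4F_B)=0,\qquad \dv\left(H^2(dW-2\partial_uB)\right)=H^4F_B^2 .\label{n2}
\end{gather}

If $H$ is constant, (\ref{n1}) says that $\Lambda=0$ and $\gamma$ is flat. Otherwise $(\nabla^2H)_0=0$, and with $r=H$ the solution of (\ref{n1}) is
\begin{equation}\label{bg}
\gamma=\frac{dr^2}{f}+f\,dy^2,\qquad f=-\frac{2m}{r}-\frac{\Lambda r^2}{3}>0,\qquad
K_\gamma=\frac\Lambda3+\frac{2m}{r^3}.
\end{equation}
Equations (\ref{n2}) give $dA_2=jH^{-4}\vol$, with $j$ constant, and
\[
\dv\left(H^2(dw+2A_2)\right)=j^2H^{-4}.
\]
A change $t\to t+\lambda e^{-\rho}$ adds an arbitrary exact form to $A_2$, so any primitive may be chosen. The general solution is therefore
\begin{equation}\label{null1}
\begin{gathered}
g=\frac{dr^2}{f}+f\,dy^2+r^2\left[2\,d\rho\left(e^\rho dt-\frac{j\,dy}{3r^3}\right)+w\,d\rho^2\right],\\
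(r^2fw_r)_r+\frac{r^2}{f}\,w_{yy}=\frac{j^2}{r^4},
\end{gathered}
\end{equation}
with $f$ as in (\ref{bg}), or else, for $\Lambda=0$,
\begin{equation}\label{null2}
g=dx^2+dy^2+2\,d\rho\,(e^\rho dt+jx\,dy)+w\,d\rho^2,\qquad w_{xx}+w_{yy}=j^2 .
\end{equation}
Condition II holds exactly when $j=0$.

\paragraph{\it The case $C=0$}
When $C=0$, the $(e_\eta,\partial_y)$ block of (\ref{ginv}) is Lorentzian. Hence $\varepsilon=1$, $\varphi>0$ and
\[
g=\frac{d\mu^2}{\varphi}+b^2\left(\theta^2-\frac2k\,\eta\,dy\right)+S\eta^2 .
\]
Put $u=s-e^{-z}$ and $v=-z-y/k$. Then $\eta=e^zdu$ and $\theta=\eta-dz$. So $g$ has the form (\ref{br}), with surface metric $d\mu^2/\varphi+b^2dz^2$ and
\[
H=be^{z/2},\qquad B=0,\qquad W=Qe^z .
\]

The field $\partial_z$ preserves the surface metric and rescales $H$. The curvature in (\ref{bg}) must be invariant under it, so $m=0$, and then $f>0$ forces $\Lambda<0$. In new coordinates the surface metric is therefore $H^2(dx^2+dy^2)$, with $H^2=-3/(\Lambda x^2)$.

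Since $\partial_zx=-x/2$, the Killing field $\partial_z$ equals $-\frac12(x\partial_x+y\partial_y)$ after a shift of $y$. Hence $W$ is homogeneous of degree $-2$. By (\ref{n2}) it satisfies
\[
W_{xx}+W_{yy}=2W_x/x .
\]
On homogeneous functions this is a linear ordinary differential equation of second order. The functions $W$ in (\ref{sik}) form a bidimensional space of solutions, so there are no others. The metric (\ref{sik}) has the four Killing fields
\[
\partial_u,\qquad \partial_v,\qquad 2u\partial_u+x\partial_x+y\partial_y,\qquad
u^2\partial_u+u(x\partial_x+y\partial_y)-\tfrac12(x^2+y^2)\partial_v .
\]
This completes the proof of (c).

\medskip
{\bf Examples}

\smallskip
The first example shows that case (c) occurs. The other two prove the last statement of the theorem.

\paragraph{\it The extremal Kerr throat}
Take $\theta=e^zds$, $\eta=dz+\theta$ and $f=(1-r^2)/(1+r^2)$, with $|r|<1$. The metric
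\[
g=(1+r^2)\left(\tfrac12\eta^2-\theta^2\right)+\frac{dr^2}{f}+f\,(dy+\sqrt2\,\eta)^2
\]
is (\ref{nut}) with $n=1$, $K=-1$ and $m=\Lambda=0$, which is the extremal Kerr throat. It has the form (\ref{can}) with $\kappa=1$, $\varepsilon=-1$, $b^2=1+r^2$ and
\[
S=\frac{5-2r^2+r^4}{2(1+r^2)},\qquad A=\frac{2\sqrt2\,(1-r^2)}{5-2r^2+r^4}\,dy .
\]
Since $dA\neq0$ and $Q\neq0$ on a dense set, it belongs to case (c).

\paragraph{\it A metric of class {\rm(d)} with only two Killing fields}
Choose positive constants $k,l$ with $k^2-l^2=\Lambda$. For $|kx|<\pi/2$ consider
\[
q=dx^2+l^{-2}dz^2+\cos^2(kx)\,e^{2z}dt^2 .
\]
In the obvious orthonormal frame,
\[
\Ric(q)=\begin{pmatrix}k^2&kl\tan kx&0\\ kl\tan kx&-l^2&0\\0&0&\Lambda\end{pmatrix}.
\]
The scalar curvature is $2\Lambda$, so $q$ with zero second fundamental form solves the constraint equations. Let $g$ be its analytic Einstein development in Gauss coordinates, on a small ball.

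By uniqueness, $g$ inherits the Killing fields $X=\partial_z-t\partial_t$ and $Y=\partial_t$, and the reflection $t\to-t$. Hence $Y$ is hypersurface orthogonal, and I and II$'$ hold.

Local Killing fields of an analytic metric extend over simply connected domains \cite{No60}, so it suffices to consider Killing fields defined on the whole ball. Such a field is determined by its tangential part and its normal component $U$ on the initial slice. As the slice is totally geodesic, the tangential part is a Killing field of $q$, and \cite{Mo75}
\begin{equation}\label{kid}
\nabla_q^2U=U\,(\Ric(q)-\Lambda q).
\end{equation}
The eigenvalues of $\Ric(q)$ are distinct, and two of them depend on $x$. The Killing algebra of $q$ thus has trivial isotropy and bidimensional orbits, so it is spanned by $X$ and $Y$.

The solutions of (\ref{kid}) form a finite-dimensional space on which $X$ and $Y$ act. If it were non-zero, Lie's theorem would give a non-zero complex solution with $YU=0$ and $XU=\lambda U$, that is, $U=e^{\lambda z}U_0(x)$. The $xz$- and $tt$-components of (\ref{kid}) are then
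\[
\lambda\frac{dU_0}{dx}=k\tan(kx)\,U_0,\qquad k\tan(kx)\frac{dU_0}{dx}=\lambda l^2U_0 .
\]
They imply $k^2\tan^2kx=\lambda^2l^2$ on an interval, which is impossible. So $g$ has only two Killing fields. By (a), its twist is non-zero on a dense set, and $g$ is of class (d).

\paragraph{\it A metric of class {\rm(e)} with only two Killing fields}
The metric (\ref{nhg}) is Einstein if and only if \cite{KL13}
\begin{equation}\label{hor}
K_\gamma\gamma=\tfrac12h^2-\nabla h+\Lambda\gamma,\qquad \Phi=\tfrac12|h|^2-\tfrac12\dv h+\Lambda .
\end{equation}
We use the potential introduced by Dunajski and Lucietti \cite{DL23}. For a function $\psi(x,y)$ with $\lambda=\psi_{xx}+\psi_{yy}>0$ and $d\psi\neq0$, put
\[
\gamma=\lambda\,(dx^2+dy^2),\qquad h=-\frac{2\lambda\,d\psi}{\psi_x^2+\psi_y^2}.
\]
The trace-free part of the first equation in (\ref{hor}) then holds identically. Its trace expresses $\lambda_{xx}+\lambda_{yy}$ as an analytic function of the $3$-jet of $\psi$. By the Cauchy--Kovalevskaya theorem, $\psi$ and its first three $y$-derivatives may be prescribed analytically on $y=0$.

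Write $dh=\Omega\,\vol$. Using $K_\gamma=\frac14|h|^2-\frac12\dv h+\Lambda$, we find
\[
\left(K_\gamma,\ \tfrac12\Omega\right)=\frac{\left(\psi_x\lambda_x+\psi_y\lambda_y,\ \psi_x\lambda_y-\psi_y\lambda_x\right)}{\lambda(\psi_x^2+\psi_y^2)}+\dots,
\]
where the dots depend only on the $2$-jet of $\psi$. At the origin, fix the $3$-jet of $\psi$ and the value of $\lambda_{xx}$. This fixes $\lambda_{yy}$ and leaves $\lambda_{xy}$ free. The Jacobian of $(K_\gamma,\Omega)$ is a quadratic polynomial in $\lambda_{xy}$ with non-zero leading coefficient. We can therefore choose a solution with $dK_\gamma\wedge d\Omega\neq0$.

On the horizon $r=0$ the Weyl scalars satisfy \cite{DLP18}
\[
\Psi_0=\Psi_1=0,\qquad \Psi_2=-\tfrac12\left(K_\gamma-\tfrac13\Lambda\pm\tfrac i2\Omega\right).
\]
The quadratic Weyl invariant is constant on the Killing leaves, so by continuity it equals its horizon value $3\Psi_2^2$. Its real and imaginary parts are independent on a dense set. Hence every Killing field is tangent to the leaves.

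If there were a third Killing field, some non-zero Killing field would vanish at a generic point. It would act there trivially on ${\cal D}^\perp$, because it preserves the two invariants, and therefore as a non-zero boost on ${\cal D}$. It would also have to fix the twist $T$, which is a non-zero multiple of $r\Omega\,\partial_r$. A boost fixes no non-zero vector, so no third Killing field exists.

Finally, $T$ is null and not parallel to $Y$. By the null case above, $g(Y,Y)\neq0$ on a dense set, and $g$ is of class (e). In particular, the compactness assumption in the symmetry enhancement theorems of \cite{Co25,DL23} cannot simply be omitted. The proof of the theorem is complete.

\end{document}
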